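\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=.9in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{algo}[thm]{Algorithm}
\newtheorem{exam}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathfrak H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\BB}{\mathbf B}
\newcommand{\cc}{\mathsf c}
\newcommand{\bb}{\mathsf b}
\newcommand{\mm}{\mathsf m}
\newcommand{\tu}{\widetilde u}
\newcommand{\ba}{{\boldsymbol\alpha}}
\newcommand{\bbe}{{\boldsymbol\beta}}
\DeclareMathOperator{\en}{end}
\DeclareMathOperator{\Ext}{Ext}
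\DeclareMathOperator{\CT}{CT}

\begin{document}

\title[Canonical basis for quantum affine $\mathfrak{gl}_2$]{The canonical basis of quantum affine $\mathfrak{gl}_2$\\ up to Loewy length four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the canonical basis elements of $\mathbf U_v(\widehat{\mathfrak{gl}}_2)^+$ attached to all modules of Loewy length at most $4$ over the cyclic quiver with two vertices. Du and Zhao did this for Loewy length at most $2$, and Zhao for the aperiodic modules of Loewy length $3$. We write each element as a combination of products of semisimple generators, with coefficients read off from one explicit series. In Loewy length $3$ the series is built from eight polynomials. In Loewy length $4$ infinitely many are needed; they are indexed by the Farey tessellation and selected by the Euclidean algorithm. We also determine the dual canonical basis in this range.
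\end{abstract}

\maketitle

\section{Introduction}

The positive part of the quantum loop algebra of $\mathfrak{gl}_n$ is the Ringel--Hall algebra of the cyclic quiver with $n$ vertices. Its canonical basis $\{\cc_M\}$ is indexed by the nilpotent modules and records the local intersection cohomology of their orbit closures. Products of the generators $\tu_\alpha$ attached to semisimple modules can be expanded by the multiplication formula of Du and Fu \cite{DF}, which Du and Zhao \cite[Thm~2.1]{DZ} proved by counting submodules. So $\cc_M$ is known once it is written in terms of these products. A recursive algorithm does this for any single $M$, but formulas for whole families are scarce.

For $n=2$, Du and Zhao cut the basis into slices $(l,p)$, where $l$ is the Loewy length of $M$ and $p\le l$ is its periodicity. They computed the five slices with $l\le2$ \cite[\S\S6--8]{DZ}. Zhao \cite{Z} added the slice $(3,0)$, which lies in quantum affine $\mathfrak{sl}_2$. For linear quivers, Fang and Reineke \cite{FR} treated the open orbits among modules of Loewy length $2$. On the dual side, Ma \cite{Ma} identified the basis elements of completely periodic modules. At $v=1$, Gleitz \cite{Gl} described the simple modules of the quantum loop algebra of $\mathfrak{sl}_3$ at a fourth root of unity, which correspond to Loewy length $3$, by a generalised cluster algebra of type $G_2$.

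In this paper we compute all fourteen slices with $l\le4$ (Theorem~\ref{main}). The answer has the form
$$\cc_M=\sum_{\ba}\kappa_\ba\,\tu_{\alpha_1}\tu_{\alpha_2}\tu_{\alpha_3}\tu_{\alpha_4},$$
where $\kappa_\ba$ is the coefficient of $X^{-\ba}$ in an explicit series in a quantum torus. In the basic case the series is
$$B^{-1}\,t^{-\lambda}\prod_{i<j}(1-t_j/t_i).$$
Here the partition $\lambda$ records the periodic part of $M$, and $B$ is a monomial times a product of powers of at most three explicit polynomials. This case covers all modules of Loewy length at most $3$ (Corollary~\ref{three}), and it contains the formulas of \cite{DZ}. In Loewy length $4$ the polynomials form an infinite family indexed by the primitive vectors of $\Z^2$, and some modules require a correction term.

We first determine the dual canonical basis. The main step is to show that Lusztig's braid symmetry survives the truncation to Loewy length $4$. It then reduces the dual basis to three families. Several ideas come from elsewhere. Our character map is a Feigin homomorphism \cite{BR}. Chebyshev polynomials occur in Lampe's dual canonical basis of Kronecker type \cite{La}, and the Farey indexing is familiar from the skein algebra of the four-holed sphere \cite{Bo}. The relations \eqref{exch} are quantum exchange relations of the kind studied at $v=1$ in \cite{Gl,Fr,ALL}. Detecting a cluster monomial by one Laurent coefficient goes back to \cite{CL}. No result of cluster theory is used.

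The paper has two parts. In \S\S2--3 we set up the dual basis and state the formula. In \S\S4--6 we prove it. We have no formula in Loewy length $5$ or more; \S7 shows two ways in which the problem changes as the length grows.

\subsection*{Notation}
Let $\cZ=\Z[v,v^{-1}]$, and let $\mathcal O\subset\Q(v)$ be the ring of functions regular at $v=\infty$. A module is a finite dimensional nilpotent representation of the cyclic quiver with vertices $0,1$. The indecomposable modules of length $l$ with top $S_0$ and $S_1$ are $P_l$ and $Q_l$, and $P_0=Q_0=0$. The Loewy length of $M$ is $\ell(M)$, and $N<M$ means that $N$ is a proper degeneration of $M$. We write $\hom$ and $\en$ for the dimensions of Hom and End, and put
$$d(M)=\dim M_0-\dim M_1,\qquad \omega(M,N)=\hom(N,M)-\hom(M,N).$$
The function $d$ is also applied to dimension vectors and homogeneous elements. Let $\delta=(1,1)$.

A module is \emph{aperiodic} if it has no summand $P_l\oplus Q_l$ with $l\ge1$. For a partition $\lambda$ let $\Pi_\lambda=\bigoplus_l(P_l\oplus Q_l)^{\lambda_l-\lambda_{l+1}}$. If $p_l,q_l$ are the multiplicities of $P_l,Q_l$ in $M$, put
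$$w(M)=(w_1,w_2,w_3)=(p_1-q_1,\ q_2-p_2,\ p_3-q_3).$$
For $w\in\Z^3$, let $M_w$ be the aperiodic module with $\ell(M_w)\le3$ and $w(M_w)=w$. For modules of Loewy length at most $3$ one checks on indecomposables that
\begin{equation}\label{omega}
\omega(M,N)=w_2(M)w_1(N)-w_1(M)w_2(N).
\end{equation}
The Chebyshev polynomials $U_k(W,\phi)$ are given by $U_{-1}=0$, $U_0=1$ and $U_{k+1}=WU_k-\phi U_{k-1}$.

\section{The Ringel--Hall algebra and its dual canonical basis}

Let $\HH$ be the generic Ringel--Hall algebra over $\Q(v)$, with basis $\{u_M\}$. As in \cite{DZ}, it has an untwisted product $\diamond$, whose structure constants are the Hall polynomials at $v^2$, and a twisted product $u_Mu_N=v^{d(M)d(N)}u_M\diamond u_N$. Put $\tu_M=v^{\en M-\dim M}u_M$. For $\alpha\in\mathbb N^2$ let $\tu_\alpha$ be this element for the semisimple module of dimension vector $\alpha$. Put $\theta_i=u_{S_i}$ and
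$$m_\ba=\tu_{\alpha_1}\cdots\tu_{\alpha_\ell}\qquad\text{for }\ba=(\alpha_1,\dots,\alpha_\ell).$$
We use four known facts.

\smallskip\noindent(H1) \cite{VV,DDX}. The bar involution fixes every $m_\ba$. If $\ba$ lists the radical layers of $M$, then $m_\ba\in\tu_M+\sum_{N<M}\cZ\tu_N$. The canonical basis element $\cc_M$ is the bar invariant element of $\tu_M+\sum_{N<M}v^{-1}\Z[v^{-1}]\tu_N$.

\smallskip\noindent(H2) \cite{Lu92}. The $\cc_M$ with $M$ aperiodic form a basis of the subalgebra $\mathbf f\cong\mathbf U_v(\widehat{\mathfrak{sl}}_2)^+$ generated by $\theta_0,\theta_1$.

\smallskip\noindent(H3) \cite{Gr}. Let $(u_M,u_N)=\delta_{M,N}v^{2\dim M}/|\mathrm{Aut}\,M|$, the order being taken at $q=v^2$. The adjoint $\Delta$ of the twisted product is an algebra homomorphism if $(a\otimes b)(a'\otimes b')=v^{2d(b)d(a')}aa'\otimes bb'$. One has $\Delta\tu_\gamma=\sum_{\alpha+\beta=\gamma}v^{d(\alpha)d(\beta)}\tu_\alpha\otimes\tu_\beta$.

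\smallskip
Let $\{[M]\}$ and $\{\bb_M\}$ be the bases dual to $\{\tu_M\}$ and $\{\cc_M\}$. Thus $\bb_M\in[M]+\sum_{N>M}v^{-1}\Z[v^{-1}][N]$. Riedtmann's formula \cite{Ri} reads
\begin{equation}\label{ried}
[M]\diamond[N]=v^{\omega(M,N)}\sum_Lv^{\en L-\en(M\oplus N)}\,|\Ext^1(M,N)_L|\,[L],
\end{equation}
where $\Ext^1(M,N)_L$ is the set of classes with middle term $L$.

\smallskip\noindent(H4) \cite{Sc}, \cite[Thm~17]{Hu}. The elements
\begin{equation}\label{ek}
e_k=\sum_{i=0}^{2k}(-v)^{-|k-i|}[P_i\oplus Q_{2k-i}]
\end{equation}
are central and algebraically independent, and $\Delta e_k=\sum_ie_i\otimes e_{k-i}$. Identify $\Lambda=\Q(v)[e_1,e_2,\dots]$ with the ring of symmetric functions, $e_k$ being elementary. Then multiplication $\mathbf f\otimes\Lambda\to\HH$ is an isometric isomorphism, and the Schur functions $s_\lambda$ are orthonormal at $v=\infty$.

\smallskip
Let $\cL=\{y\mid(y,y)\in\mathcal O\}$ and $\|y\|^2=(y,y)|_{v=\infty}$. We write $\equiv$ for congruence modulo $v^{-1}\cL$. Any basis that is orthonormal at $v=\infty$ is an $\mathcal O$-basis of $\cL$, and $\tu_M\equiv[M]\equiv\cc_M\equiv\bb_M$.

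We now introduce characters. Let $\cT_\ell$ be the $\Q(v)$-algebra with basis $X^\ba$, $\ba\in(\Z^2)^\ell$, and product
$$X^\ba X^\bbe=v^{\sum_{j<k}(d(\alpha_k)d(\beta_j)-d(\alpha_j)d(\beta_k))}X^{\ba+\bbe}.$$
Let $a_j,a_j'$ be the monomials whose only nonzero entry is $\alpha_j=(1,0)$, respectively $(0,1)$. The elements $t_j=a_ja_j'$ are central. The bar anti-automorphism of $\cT_\ell$ inverts $v$ and fixes each $X^\ba$. Put $\deg X^\ba=\sum_j(\ell+1-2j)|\alpha_j|$, where $|\alpha|$ is the sum of the two entries.

Let $\widehat\cT_\ell$ be the completion in the direction of decreasing degree. Inverses are taken in a Malcev--Neumann skew field containing it. If $y$ has a single term of highest degree, its \emph{top term}, then $y$ is invertible in $\widehat\cT_\ell$. We then write $\{y\}$ for the scalar multiple of $y$ that is \emph{monic}, that is, has top coefficient $1$. Define
$$\chi_\ell:\HH\to\cT_\ell,\qquad\chi_\ell(y)=\sum_\ba(y,m_\ba)X^\ba.$$
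For example, $\chi_\ell[P_l]$ is the sum of the monic monomials $\{a_{j_1}a'_{j_2}a_{j_3}\cdots\}$ over $j_1<\dots<j_l$. Interchanging $a$ and $a'$ gives $\chi_\ell[Q_l]$.

\begin{lem}\label{char}
\begin{enumerate}
\item The map $\chi_\ell$ is multiplicative for $\diamond$, and it kills $[M]$ and $\bb_M$ if $\ell(M)>\ell$.
\item If $\ell(M)\le\ell$, then $\chi_\ell[M]$ and $\chi_\ell\bb_M$ are monic with top term $X^\ba$, where $\ba$ lists the radical layers of $M$. Each summand of length $l$ contributes $l(\ell-l)$ to the degree.
\item An element of $\chi_\ell(\HH)$ has coefficients in $\cZ$, or is bar invariant, if and only if its coordinates in the basis $\{\chi_\ell\bb_M\}$ have that property.
\end{enumerate}
\end{lem}

\begin{proof}
By (H3), the coefficient of $m_\ba\otimes m_\bbe$ in $\Delta m_{\ba+\bbe}$ is $v$ to the power $\sum_jd(\alpha_j)d(\beta_j)+2\sum_{j<k}d(\beta_j)d(\alpha_k)$. Removing the twist gives the product of $\cT_\ell$.

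Next, $([M],m_\ba)$ vanishes unless $M$ has a filtration with semisimple layers $\alpha_1,\dots,\alpha_\ell$. The radical filtration is the smallest such filtration, so it alone has the highest degree. If $N>M$, the powers of the radical of $N$ are at least as large as those of $M$, and one is larger. With (H1) this gives (1) and (2).

Finally, $(\bb_M,m_\ba)$ is a bar invariant element of $\cZ$, so (3) follows from (2) by triangularity.
\end{proof}

We carry $\cL$, $\equiv$ and the norm over to $\chi_\ell(\HH)$ by declaring the nonzero $\chi_\ell\bb_M$ orthonormal. Then $\chi_\ell$ does not increase norms. A bar invariant element of $\cZ\cap\mathcal O$ is an integer, so Lemma~\ref{char}(3) gives the following test.

\begin{lem}\label{test}
If $0\ne y\in\chi_\ell(\cL)$ is bar invariant, has coefficients in $\cZ$ and satisfies $\|y\|\le1$, then $y=\pm\chi_\ell\bb_M$ for some $M$.
\end{lem}

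The next result removes the periodic part in every Loewy length. The case $M=0$ is Ma's theorem \cite{Ma}. At $v=1$ it corresponds to the tensor product theorem at roots of unity \cite{FM}.

\begin{prop}\label{periodic}
If $M$ is aperiodic, then $\bb_{M\oplus\Pi_\lambda}=\bb_Ms_\lambda$. Moreover, $\chi_\ell(s_\lambda)=s_\lambda(t_1,\dots,t_\ell)$.
\end{prop}

\begin{proof}
By \eqref{ek}, $(e_k,\tu_\alpha)$ is $1$ if $k\le1$ and $\alpha=k\delta$, and is $0$ otherwise. The formula for $\Delta e_k$ now gives $\chi_\ell(e_k)=e_k(t)$.

By (H2) and (H4), the $\cc_Ns_\mu$ with $N$ aperiodic are orthonormal at $v=\infty$. Hence multiplication by $s_\lambda$ preserves $\cL$, and $\bb_Ms_\lambda\equiv\cc_Ms_\lambda$ has norm $1$. Apply Lemma~\ref{test} with $\ell$ large and compare top terms.
\end{proof}

\section{A closed formula for the canonical basis}

From now on $\ell=4$ and $\chi=\chi_4$, unless stated otherwise. We write $[M]$ also for $\chi[M]$, and $P_l,Q_l$ for $[P_l],[Q_l]$. Put
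\begin{gather*}
f=Q_4,\qquad g=P_4,\qquad W=Q_2,\qquad V=P_2,\\
x=v^{-1}(WP_1P_3-P_3^2-fP_1^2),\qquad W'=P_1Q_3-vg-v^{-1}f.
\end{gather*}
The elements $f,g$ are monomials of degree $0$, and $fg=e_4$. Let $\cA$ be the algebra generated by $\chi(\HH)$, $f^{-1}$ and $g^{-1}$. By a \emph{unit} we mean an element $\pm v^kf^ig^j$. We write $\doteq$ for an equation that holds after each term is multiplied by a unit.

Among modules of Loewy length at most $4$, both $P_4$ and $Q_4$ are projective and injective. So \eqref{ried} gives, for homogeneous $y$,
$$fy=v^{2d(y)}yf,\qquad gy=v^{-2d(y)}yg,\qquad[M\oplus Q_4]=v^{-d(M)}f[M],\qquad[M\oplus P_4]=v^{d(M)}g[M].$$
By Lemma~\ref{test}, the last two formulas also hold for the $\chi\bb_M$. Put $B_w=\chi\bb_{M_w}$. By Proposition~\ref{periodic}, $\cA$ has the basis
\begin{equation}\label{BB}
\BB=\big\{\,\{g^if^jB_w\}s_\lambda\ \big|\ i,j\in\Z,\ w\in\Z^3,\ \lambda_4=0\,\big\},
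\end{equation}
which contains the nonzero $\chi\bb_M$. We extend $\cL$, the norm and Lemma~\ref{test} to $\cA$ by means of $\BB$. The $B_w$ form a basis of $\cA$ over $R=\Q(v)[e_1,e_2,e_3,f^{\pm1},g^{\pm1}]$.

Interchanging the two vertices gives an automorphism $\mu$, which swaps $P_l$ with $Q_l$ and $a_j$ with $a_j'$. Duality of modules gives an anti-automorphism $\rho$ of $\HH$ and of $\cA$. It fixes $P_l,Q_l$ for odd $l$ and swaps them for even $l$. Both maps fix the $e_k$ and permute $\BB$. There is a third symmetry.

\begin{prop}\label{tau}
There is an automorphism $\tau$ of $\cA$ that fixes $R$ and $W$ and satisfies
$$\tau P_1=vf^{-1}P_3,\quad\tau P_3=v(f^{-1}WP_3-P_1),\quad\tau Q_1=v^{-1}(Q_1W-Q_3),\quad\tau Q_3=vfQ_1.$$
It permutes $\BB$ up to sign. Moreover, $\tau x=v^2f^{-1}x$ and $\tau W'=\mu W'$.
\end{prop}

\begin{prop}\label{families}
For $a,b,c,k\ge0$, the elements $\{P_1^aP_3^bx^c\}$, $\{x^cU_k(W,f)\}$ and $\{P_1^aU_k(W',e_4)\}$ are among the $B_w$.
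\end{prop}

These are proved in \S4 and \S5. The group $\Gamma=\langle\tau\rangle*\langle\rho\rangle$ then permutes the $B_w$ up to units. Indeed, $\Gamma$ fixes the $s_\lambda$, and the elements of \eqref{BB} with $\lambda=0$ are those divisible by no $s_\lambda\ne1$ with $\lambda_4=0$.

We index the $\Gamma$-orbits of $P_1,x,W,W'$ by the primitive vectors $r=(r_1,r_2)\in\Z^2$. Put $d_r=1$ if $r_1$ is odd and $d_r=2$ if $r_1$ is even, and call $r$ odd or even accordingly. A \emph{triangle} is one of the two sets $\{(1,0),(-1,0),(0,\pm1)\}$, or a set $\{r,r',r+r'\}$ where $r,r'$ is a basis of $\Z^2$ lying in one closed quadrant. The triangles form a complex isomorphic to the Farey tessellation. Its dual graph is a trivalent tree, and each triangle has one even vertex.

Let $T_0=((1,0),(-1,0),(0,1))$. Let $\tau$ and $\rho$ act as the automorphisms of the complex that send this ordered triple to $((-1,0),(-1,1),(0,1))$ and $((1,0),(-1,0),(0,-1))$. The neighbours of $T_0$ are $\tau^{\pm1}T_0$ and $\rho T_0$, so $\Gamma$ acts simply transitively on triangles. The stabiliser of $(0,1)$ is $\langle\tau\rangle$, and that of $(1,0)$ is $\langle\rho,\tau^{-1}\rho\tau\rangle$. Since $\rho$ fixes $P_1$, $P_3$, $W'$ and $\mu W'$ (see \S4), the following makes sense.

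\begin{defn}
For $\gamma\in\Gamma$, let $Z_r$ and $W_r$ be the elements $B_w$ given by
$$Z_{\gamma(1,0)}\doteq\gamma P_1,\qquad W_{\gamma(1,0)}\doteq\gamma W',\qquad Z_{\gamma(0,1)}\doteq\gamma x,\qquad W_{\gamma(0,1)}\doteq\gamma W.$$
Let $\phi_r=f^ig^j$, where $i+j=2(|r_1|+|r_2|)/d_r$ and $i-j=2r_2/d_r$. Put
$$\xi_r=\sum_{n\ge0}\frac1{n+1}\binom{2n}n\phi_r^nW_r^{-2n-1},\qquad\text{so that}\quad W_r=\xi_r^{-1}+\phi_r\xi_r.$$
The \emph{admissible products} $B$, and their \emph{reciprocals} $\Theta\in\widehat\cT_4$, are the following. All exponents $a,b,c,k$ are nonnegative.
\begin{itemize}
\item[(I)] $B=\{Z_r^aZ_{r'}^bZ_{r''}^c\}$, where $\{r,r',r''\}$ is a triangle and at least two exponents are positive. Here $\Theta=B^{-1}$.
\item[(II)] $B=\{Z_r^aU_k(W_r,\phi_r)\}$ with $(a,k)\ne(0,0)$. Here $\Theta=\{Z_r^{-a}\xi_r^k(1-\phi_r\xi_r^2)\}$.
\item[(III)] $B=1$. Here $\Theta=1-\sum_r\phi_r\xi_r^2$, the sum being over all primitive vectors.
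\end{itemize}
\end{defn}

Thus $Z_r$ and $W_r$ are obtained by explicit substitutions along the path from $T_0$ to $r$. The next algorithm chooses an admissible product for a given $w$.

\begin{algo}\label{euclid}
Let $w\in\Z^3$ with $d=w_1+w_3\ge0$. Choose signs $\eta,\epsilon$ with $w_1-w_3=\eta n$ and $w_2=\epsilon|w_2|$, where $n\ge0$.

(a) Suppose $w_1,w_3\ge0$, and let $c=\min(w_1,|w_2|,w_3)$. Output $Z_{(0,\epsilon)}^c$ multiplied by
$$\begin{cases}
P_1^{w_1-c}P_3^{w_3-c},&\text{if }c=|w_2|;\\
U_{|w_2|-c}(W_{(0,\epsilon)},\phi_{(0,\epsilon)}),&\text{if }c<|w_2|\text{ and }n=0;\\
Z_{(\eta,\epsilon j)}^{n-i}Z_{(\eta,\epsilon(j+1))}^i,&\text{otherwise, where }|w_2|-c=jn+i,\ 0\le i<n.
\end{cases}$$

(b) Suppose $w_1w_3<0$. Start from $(w_1-w_3,w_2)=pr+qr'$ with $\{r,r'\}=\{(\eta,0),(0,\epsilon)\}$, and always name the terms so that $p\ge q$. While $q>0$ and $p>d$, rewrite this as $(p-q)r+q(r+r')$. At the end, output
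$$Z_r^{d/d_r}U_{(p-d)d_r/2}(W_r,\phi_r)\quad\text{if }q=0,\qquad Z_r^{(d-q)/d_r}Z_{r'}^{(d-p)/d_{r'}}Z_{r+r'}^{(p+q-d)/d_{r+r'}}\quad\text{if }q>0.$$
In both cases, make the output monic.
\end{algo}

Let $\Theta_w$ be the reciprocal of the output. If $w_1+w_3<0$, put $\Theta_w=\mu\Theta_{-w}$. For a homogeneous series $\Theta\in\widehat\cT_\ell$, define the finite sum
$$\mm(\Theta)=\sum_{\ba\in(\mathbb N^2)^\ell}(\text{coefficient of }X^{-\ba}\text{ in }\Theta)\,m_\ba\in\HH.$$
Finally, put $\Omega_\ell=\prod_{1\le i<j\le\ell}(1-t_j/t_i)$.

\begin{thm}\label{main}
\begin{enumerate}
\item If $w_1+w_3\ge0$, then $B_w$ is the output of Algorithm~\ref{euclid}. Otherwise $B_w=\mu B_{-w}$. So \eqref{BB} gives the dual canonical basis in Loewy length at most $4$.
\item Let $M$ be any module with $\ell(M)\le4$. Write $M=M_w\oplus\Pi_\lambda\oplus P_4^i\oplus Q_4^j$ with $\lambda_4=0$. Then
$$\cc_M=\mm\big(\{g^{-i}f^{-j}\Theta_w\}\,t^{-\lambda}\,\Omega_4\big).$$
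\end{enumerate}
\end{thm}

The multiplication formula \cite[Lem.~5.3]{DZ} turns this into the expansion of $\cc_M$ in the $\tu_N$. In Loewy length $3$, only $P_1,Q_1,P_2,Q_2$ and four of their commutators are needed.

\begin{cor}\label{three}
Let $\ell(M)\le3$. Write $M=S^p\oplus T^q\oplus P_3^i\oplus Q_3^j\oplus\Pi_\lambda$ with $S\in\{P_1,Q_1\}$, $T\in\{P_2,Q_2\}$ and $\lambda_3=0$. Put $c=\min(p,q)$ and, taking characters in $\cT_3$,
$$B=\{S^{p-c}\,T^{q-c}\,(ST-TS)^cP_3^iQ_3^j\}.$$
Then $\chi_3\bb_M=Bs_\lambda$ and $\cc_M=\mm(B^{-1}t^{-\lambda}\Omega_3)$.
\end{cor}

\begin{proof}
The $Z_r$ and $W_r$ are polynomials whose top terms are free of $a_4,a_4'$. So these two variables occur in $\Theta_wt^{-\lambda}\Omega_4$ only with nonnegative exponents, and we may set them to zero without changing $\mm$. This sends $\chi_4$ to $\chi_3$, $\Omega_4$ to $\Omega_3$ and $\phi_r$ to $0$. Hence it sends $\Theta_w$ to $(\chi_3\bb_{M_w})^{-1}$.

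It remains to find $\chi_3\bb_M$. In $\cT_3$ the elements $P_3,Q_3$ are central monomials, and multiplying $\chi_3\bb_M$ by one of them adds that summand to $M$. The element $Z_{(1,1)}$ is $E=\{P_1Q_2-Q_2P_1\}$, and $x$ becomes $EP_3$; see \eqref{prod}. Thus $\{Z_{(1,0)}^aZ_{(1,1)}^c\}$ and $\{x^cU_k(W,f)\}$ become $\{P_1^aE^c\}$ and $\{E^cQ_2^kP_3^c\}$. This settles $(S,T)=(P_1,Q_2)$, and $\rho,\mu$ give the other cases.
\end{proof}

\begin{exam}
(1) If $\ell(M)\le2$, we may also set $a_3=a_3'=0$. Then $B$ is a monomial times a power of $a_1+a_2$ or $a_1'+a_2'$. The quantum binomial series gives \cite[Thms~7.4 and 8.1]{DZ}, after applying $\rho$.

(2) If $\lambda$ has at most three parts, then $\cc_{\Pi_\lambda}=\sum_{\sigma\in\mathfrak S_3}\mathrm{sgn}(\sigma)\prod_{i=1}^3\tu_{(\lambda_i-i+\sigma(i))\delta}$. The factors are taken in order, and those with a negative index are zero.

(3) For $M=Q_4$, only $r=(0,1)$ contributes to the sum in (III). We obtain the well-known element $\cc_M=\theta_1\theta_0\theta_1\theta_0-\theta_1^{(2)}\theta_0^{(2)}$.

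(4) For $M=P_1^8\oplus Q_2^7\oplus Q_3^5$ we have $d=3$. The algorithm stops at $(13,7)=3(2,1)+(7,4)$, and $B_w=\{Z_{(2,1)}Z_{(9,5)}\}$.
\end{exam}

\section{Proof of Proposition \ref{tau}}

Put $h=v-v^{-1}$. After applying $\chi$, only middle terms of Loewy length at most $4$ remain in \eqref{ried}. This gives
\begin{equation}\label{prod}
\begin{gathered}
P_1P_3=P_3P_1,\qquad WP_1=v[P_1\oplus Q_2],\qquad P_1W=v^{-1}([P_1\oplus Q_2]+hP_3),\\
WP_3=P_3W+v^{-1}hfP_1,\\
P_iQ_j=[P_i\oplus Q_j]+h[P_{\max(i,j)+1}\oplus Q_{\min(i,j)-1}]\qquad(1\le i,j\le3,\ i-j\text{ even}).
\end{gathered}
\end{equation}
In particular $W'=[P_1\oplus Q_3]-v^{-1}(f+g)$. So $W'$ and $\mu W'$ are fixed by $\rho$. Substituting \eqref{prod} into \eqref{ek} gives
\begin{equation}\label{det}
\begin{gathered}
P_1Q_1=e_1+vV+v^{-1}W,\qquad P_3Q_3=e_3+vgW+v^{-1}fV,\\
VW=e_2+vP_3Q_1+v^{-1}P_1Q_3-v^2g-v^{-2}f.
\end{gathered}
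\end{equation}

Let $s=P_3P_1^{-1}$ and $Y=W-s-fs^{-1}$, so that $x=v^{-1}YsP_1^2$. Let $Y^*=\rho Y=V-s-gs^{-1}$. By \eqref{prod},
\begin{equation}\label{torus}
YP_1=v^2P_1Y,\qquad fP_1=v^2P_1f,\qquad sY=v^2Ys,
\end{equation}
and the other pairs among $P_1,s,Y,f$ commute. It follows that $Wx=v^2xW$. Eliminating $Q_1,Q_3$ from \eqref{det} gives
\begin{equation}\label{elim}
VW=(v^2s+v^{-2}fs^{-1})V+(s+gs^{-1})W+e_2+vse_1+v^{-1}s^{-1}e_3-v^2g-v^{-2}f.
\end{equation}
Since $Y^*s=v^2sY^*$, this is
\begin{equation}\label{YY}
Y^*Y=\sum_{k=0}^4e_k(vs)^{2-k}.
\end{equation}
By triangularity, the $\cZ$-span of $\BB$ is generated as a ring by $\cZ$, the $P_l$, the $Q_l$, $f^{-1}$ and $g^{-1}$. So \eqref{det} and \eqref{YY} show that
\begin{equation}\label{laurent}
\cA\subset R[P_1^{\pm1},s^{\pm1},Y^{\pm1}]=R[P_1^{\pm1},P_3^{\pm1},x^{\pm1}].
\end{equation}
The skew form defined by \eqref{torus} is nondegenerate. Hence $P_1,s,Y,f$ generate a simple quantum torus over $\Q(v)(e_1,\dots,e_4)$. Let $\mathcal F$ be its skew field of fractions.

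Define $E_k\in\cA$ for $k\in\Z$ by $E_0=P_1$, $E_{-1}=vf^{-1}P_3$ and the first of the relations
\begin{equation}\label{rec}
WE_k=vE_{k+1}+v^{-1}fE_{k-1},\qquad E_kW=v^{-1}E_{k+1}+v^{-1}fE_{k-1}.
\end{equation}
The second holds because $WE_k-E_kW$ and $hE_{k+1}$ obey the same recursion and agree for $k=0,-1$. The $E_k$ are therefore bar invariant. Put $F_k=\rho\mu E_k$. Then $F_0=Q_1$, $Q_3=vfF_{-1}$ and
\begin{equation}\label{recF}
F_kW=vF_{k+1}+vfF_{k-1},\qquad WF_k=v^{-1}F_{k+1}+vfF_{k-1}.
\end{equation}

\begin{lem}
There is an automorphism $\tau$ of $\cA$ that fixes $R$ and $W$, with $\tau E_k=E_{k-1}$ and $\tau F_k=F_{k+1}$. It commutes with the bar involution and preserves the $\cZ$-span of $\BB$.
\end{lem}

\begin{proof}
The elements
$$\tau P_1=vf^{-1}P_3,\qquad\tau s=Y+s,\qquad\tau Y=fs^{-1}Y(Y+s)^{-1}=f(Y+s)^{-1}Ys^{-1}$$
and $\tau f=f$ satisfy \eqref{torus}. So they define an endomorphism of $\mathcal F$ fixing $R$. We find $\tau W=W$, $\tau E_0=E_{-1}$, $\tau E_{-1}=E_{-2}$ and $\tau x=v^2f^{-1}x$. Hence $\tau E_k=E_{k-1}$ for all $k$, and $\tau$ is an automorphism of $\mathcal F$.

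To find $\tau F_k$, let $z$ be a central variable and put
\begin{gather*}
A=1+vVz+v^2gz^2,\qquad D=1+v^{-1}Wz+v^{-2}fz^2,\qquad D^+=1+vWz+v^2fz^2,\\
H_k=E_k+fE_{k-1}z,\qquad C_k=F_k+fF_{k-1}z.
\end{gather*}
The equations \eqref{det} say that $AD-zH_0C_0=\sum_k(-z)^ke_k$. From \eqref{rec} and \eqref{recF} we get
$$H_{-1}+zH_0=E_{-1}D^+,\qquad C_0+zC_1=F_0D,\qquad D^+C_1=(F_1+v^2fF_0z)D.$$
Therefore $H_{-1}C_1-H_0C_0=(E_{-1}F_1-E_0F_0)D$. With $\widetilde A=A+z(E_{-1}F_1-E_0F_0)$ we obtain
$$\widetilde AD-zH_{-1}C_1=\sum_k(-z)^ke_k.$$
Applying $\tau^{-1}$ gives a second solution $(V,Q_1,Q_3)$ of \eqref{det}, in which $V$ again commutes with $f$. By \eqref{elim}, the difference $V'$ of the two values of $V$ satisfies $V'W=(v^2s+v^{-2}fs^{-1})V'$. But $\deg W=4$ and $\deg s=\deg f=0$, so $V'=0$. The two solutions coincide, and $\tau C_0=C_1$. Thus $\tau F_k=F_{k+1}$.

The $\cZ$-span of $\BB$ is generated over $\cZ$ by the bar invariant elements $E_k,F_k,W,e_1,f^{\pm1},g^{\pm1}$, and $\tau$ permutes them.
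\end{proof}

The formulas of Proposition~\ref{tau} follow. By Lemma~\ref{test}, it remains to show that $\|\tau b\|\le1$ for $b\in\BB$.

We use Lusztig's results \cite[38.1.3, 38.1.6, 38.2.1]{Lu}. The orthogonal complement $\mathbf f[0]$ of $\theta_0\mathbf f$ in $\mathbf f$ is the subalgebra generated by
$$f_0=\theta_1,\qquad f_1=\theta_1\theta_0-v^{-2}\theta_0\theta_1,\qquad f_2=(f_1\theta_0-\theta_0f_1)/(v+v^{-1}).$$
The braid symmetry restricts to an isometric algebra homomorphism $\mathbf f[0]\to\mathbf f$ with $f_m\mapsto\rho f_{2-m}$. Compose it with $\mu$ and extend it by the identity of $\Lambda$. By (H4), this gives an isometric homomorphism $\mathsf T$ from $\mathcal K=\mathbf f[0]\otimes\Lambda=(\theta_0\HH)^\perp$ to $\HH$. It preserves $d$, so it is multiplicative for $\diamond$.

The characters of $(1-v^{-2})f_m$, for $m=0,1,2$, are
$$F_0,\qquad v^{-1}(e_1+(v+v^{-1})W),\qquad E_1.$$
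Hence $\chi\mathsf T=\tau\chi$ on these generators, and so on all of $\mathcal K$.

We may assume $b=\chi\bb_M$. Put $d=d(M)$ and let $N$ be large. The adjoint $\partial$ of left multiplication by $\theta_0$ satisfies $\partial\theta_0=v^2\theta_0\partial+(1-v^{-2})^{-1}$. This gives the usual orthogonal decomposition
$$\bb_{M\oplus Q_4^N}=\sum_{k\ge0}\theta_0^{(k)}y_k,\qquad y_k\in\mathcal K\cap\cL,\quad\sum_k\|y_k\|^2=1.$$
Let $J$ be the span of the $[L]\in\HH$ such that the path of length $3$ from vertex $1$ has rank at least $N$ on $L$. It contains the left side. This rank does not change on passing to a submodule with quotient $S_0$, so $J$ is stable under $\theta_0$ and $\partial$. By descending induction, every $y_k$ lies in $J$.

If $\ell(L)\le4$, the rank is the multiplicity of $Q_4$ in $L$. Hence $\chi(y_k)=v^{-N(d-k)}f^Nz_k$, where $z_k$ lies in the $\mathcal O$-span of the finitely many $\chi\bb_L$ with $\dim L\le\dim M$. Moving $f^N$ to the left gives
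$$b=z_0+\sum_{k\ge1}c_k\,v^{-Nk}P_1^kz_k,$$
with scalars $c_k$ independent of $N$. For large $N$, the image of the last sum under $\tau$ lies in $v^{-1}\cL$. On the other hand, $\tau z_0=v^{Nd}f^{-N}\chi(\mathsf Ty_0)$ has norm at most $\|y_0\|\le1$. So $\|\tau b\|\le1$. \qed

\section{Computing the dual canonical basis}

\begin{proof}[Proof of Proposition \ref{families}]
By \eqref{det} and its image under $\rho$, the elements $e_k$ are as expected fixed, and by the definition of $W'$ and its image $W'=Q_3P_1-v^{-1}g-vf$ under $\rho$, the element $W'$ commutes with $P_1$. Each listed element is thus a monic product of bar invariant factors that commute up to powers of $v$. So it is bar invariant, with coefficients in $\cZ$ and the top term of some $M_w$. By Lemma~\ref{test}, it suffices to show that its norm is $1$.

\emph{Step 1: the third family.} Let $y_{ij}=[P_1^i\oplus Q_3^j]$. Formula \eqref{ried} gives
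$$P_1y_{ij}=y_{i+1,j}+v(1-v^{-2j})g\,y_{i,j-1},\qquad Q_3y_{ij}=y_{i,j+1}+v(1-v^{-2i})f\,y_{i-1,j}.$$
Here the relevant extension groups have dimensions $j$ and $i$. In each, all nonzero classes have the same middle term, and $\en$ drops by $i+j$. Therefore
$$W'y_{ij}=y_{i+1,j+1}+(1-v^{-2i})(1-v^{-2j})e_4y_{i-1,j-1}-v^{-i-j-1}(\{fy_{ij}\}+\{gy_{ij}\}).$$
By induction, $U_k(W',e_4)P_1^a\equiv y_{a+k,k}$. In the same way $W[Q_2^j]=[Q_2^{j+1}]+(1-v^{-2j})f[Q_2^{j-1}]$ gives $U_k(W,f)\equiv[Q_2^k]$. This is the second family for $c=0$.

\emph{Step 2: multiplication by $P_1$.} Suppose $M$ is a sum of copies of $P_1,Q_2,P_3$. If $N\ge M$, then $N$ has no $S_1$ in its socle and has at most as many summands as $M$. So $\Ext^1(N,P_1)=0$. Also $\omega(N,P_1)$ is the number of summands of $N$ minus $d(M)$, so it is at most $\omega(M,P_1)$. By \eqref{ried},
\begin{equation}\label{socle}
\{\chi(\bb_M)P_1\}\equiv[M\oplus P_1].
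\end{equation}

\emph{Step 3: induction on $c$.} Assume $x^c\in\BB$; its top term is that of $M_{(c,c,c)}$. By \eqref{socle}, $\{x^cP_1^b\}\in\BB$. Applying $\tau$ gives $\{x^cP_3^b\}\in\BB$, and then \eqref{socle} gives $\{x^cP_3^bP_1^a\}\in\BB$.

Let $G_k=v^{-k-1}f^{k+1}E_{-1-k}$. Then $G_{-1}=P_1$, $G_0=P_3$ and $G_{k+1}=WG_k-fG_{k-1}$. For $k\ge0$, the element $G_k$ is monic with the top term of $M_{(0,k,1)}$. Applying powers of $\tau$ to $\{x^cP_1\}$ shows that $\{x^cG_k\}\in\BB$. Moreover
\begin{equation}\label{GG}
G_{k+1}P_1-G_kP_3=v\,U_k(W,f)\,x,
\end{equation}
because both sides satisfy the same recursion and agree for $k=-1,0$. Multiply on the left by $x^c$ and read off the top coefficients from \eqref{omega}. This gives
$$\{x^{c+1}U_k(W,f)\}=\{x^cG_{k+1}P_1\}-v^{-k-1}\{x^cG_kP_3\}.$$
The first term on the right has norm $1$ by \eqref{socle}. We claim that the second lies in $v^{-1}\cL$. For $k=0$ this holds because $\{x^cP_3^2\}\in\BB$. For $k\ge1$, the formulas $\tau x=v^2f^{-1}x$ and $\tau G_{k-1}=vf^{-1}G_k$ give
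$$\tau\{x^cG_{k-1}P_1\}=v^{1-k}\{f^{-c-2}x^cG_kP_3\}.$$
The left side lies in $\cL$ by \eqref{socle}. So $\{x^cG_kP_3\}\in v^{k-1}\cL$, and the claim follows. Thus $\{x^{c+1}U_k(W,f)\}\in\BB$ for all $k$. The case $k=0$ completes the induction.
\end{proof}

We next record how the $Z_r$ and $W_r$ are related. Let $\{r',r'',r_-\}$ and $\{r',r'',r_+\}$ be adjacent triangles. Applying $\Gamma$ to \eqref{YY}, and to \eqref{GG} with $k=0$, gives
\begin{equation}\label{exch}
Z_{r_-}Z_{r_+}\doteq\begin{cases}\sum_{k=0}^4e_kZ_{r'}^kZ_{r''}^{4-k},&\text{if $r_\pm$ are even};\\[2pt]
Z_{r'}^{2/d_{r'}}+Z_{r''}^{2/d_{r''}},&\text{if $r_\pm$ are odd}.\end{cases}
\end{equation}
In the first case $r'$ and $r''$ may have to be interchanged.

Call a triangle $\gamma T_0$ \emph{adapted} to $r$ if $r=\gamma(1,0)$ or $r=\gamma(0,1)$. Among the triangles around $r$, there are adapted ones arbitrarily far out. By \eqref{det},
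$$W=s+fs^{-1}+Y,\qquad W'=vgs^{-1}Y+v^{-1}fs^{-1}Y^*+e_3s^{-1}+(v+v^{-1})e_4s^{-2}.$$
Substitute \eqref{YY} and write these in terms of $P_1,P_3,x$. The terms of $W$ free of $x$ have product $f$. The terms of $W'$ free of $P_1$ are $vgs^{-1}Y\doteq xP_3^{-2}$ and $vfsY^{-1}$, and they have product $e_4$.

Now apply $\Gamma$. Let $\phi$ be the monomial in $f,g$ for which $U_k(W,f)$ or $U_k(W',e_4)$ is sent to a unit multiple of $U_k(W_r,\phi)$. In a triangle $\{r,r',r''\}$ adapted to $r$, with either naming of $r',r''$, we get
\begin{equation}\label{loop}
W_r=m+\phi m^{-1}+W_r^+,\qquad m\doteq Z_{r''}^{2/(d_rd_{r''})}Z_{r'}^{-2/(d_rd_{r'})}.
\end{equation}
Up to a unit, each term of $W_r^+$ is
$$c\,m\,Z_r^aZ_{r'}^bZ_{r''}^{-(ad_r+bd_{r'})/d_{r''}},\qquad a>0,\quad b\ge0,$$
with $c$ in a fixed finite subset of $R$.

This has the following consequence. Let $\nu$ be a degree function that vanishes on units, and put $n(r)=\nu(Z_r)/d_r$. Suppose that $n$ is eventually increasing and unbounded along the neighbours of $r$, taken in one direction. Then, in all adapted triangles far enough in that direction, with $r''$ the farther neighbour, $m$ is the unique term of \eqref{loop} on which $\nu$ is largest.

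Write $w(y)$ for the value of $w$ on the top term of $y$. It is additive on products and vanishes on $f,g,e_k$.

\begin{lem}\label{labels}
We have $w(Z_{(0,\pm1)})=(1,\pm1,1)$ and
$$w(Z_r)=\frac{d_r}2(1+r_1,\,2r_2,\,1-r_1)\quad(r_1\ne0),\qquad w(W_r)=\frac1{d_r}(r_1,\,2r_2,\,-r_1).$$
The monomial $\phi$ in \eqref{loop} is $\phi_r$.
\end{lem}

\begin{proof}
By symmetry under $\rho$, assume $r_2\ge0$. We have $Z_{(1,k)}=E_k$ and $Z_{(-1,k)}=G_k$, so the first formula holds for $|r_1|=1$. Put $N(r)=3|r_1|+4|r_2|$. By Lemma~\ref{char}(2), the formula for $w(Z_r)$ implies $\deg Z_r=d_rN(r)$. Also $\deg e_k=2k(4-k)$.

Let $|r_1|\ge2$, and argue by induction. Write $r=r'+r''$ and $r''=r'+r_-$, with all vectors in one quadrant. Apply \eqref{exch} with $r_+=r$.

If $|r_1|=2$, then $r_-=(0,1)$. The term containing $Z_{r'}^jZ_{r''}^{4-j}$ has degree $4N(r'')-4j+2j(4-j)$, which is largest only for $j=1$. So $w(Z_r)=w(Z_{r'})+3w(Z_{r''})-(1,1,1)$, as required.

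If $|r_1|\ge3$, then $r'$ and $r_-$ have nonzero first entries. We have $N(r'')-N(r')=N(r_-)>0$, and $N(r_-)\ge10$ when $r_-$ is even. So the pure power of $Z_{r''}$ has the highest degree. The formula follows from $r=2r''-r_-$.

Far out around $r$ we have $r''=r'+r$, and $N(r'')$ increases without bound. So the top term of $W_r$ is that of $m$, which gives $w(W_r)$. Finally let $\phi=f^ig^j$. As $W_r^2-\phi$ is homogeneous, $i+j=2(|r_1|+|r_2|)/d_r$. The element $\phi W_r^{-2}$ commutes with $Z_r$, since it does so for $r=(1,0)$ and $(0,1)$. By \eqref{omega}, this gives $d_r(i-j)=2r_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Up to a unit, every admissible product is the image under $\Gamma$ of an element in Proposition~\ref{families}. It is monic and its top term is that of some $M_w$, so it equals $B_w$. We need only check that the output of Algorithm~\ref{euclid} is defined and has the given $w$. In case (a) this is immediate from Lemma~\ref{labels}.

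In case (b), use the coordinates $(w_1+w_3;\,w_1-w_3,w_2)$. Then $Z_r$ has coordinates $d_r(1;r)$ if $r_1\neq0$, and $W_r$ has coordinates $(2/d_r)(0;r)$. At the start $p+q\ge n>d$, and the inequality $p+q>d$ persists. So all exponents are nonnegative. As long as $(0,\epsilon)$ is one of $r,r'$, the other vector has coefficient $n>d$. Hence $Z_{(0,\epsilon)}$ does not occur in the output. The congruence $w_1-w_3\equiv d\pmod2$ shows that all exponents and the index of $U$ are integers. Adding coordinates gives $(d;\,pr+qr')$.
\end{proof}

\section{Computing the canonical basis}

Let $\CT$ be the coefficient of $X^0$ on $\widehat\cT_4$. It is a trace, and
\begin{equation}\label{pair}
(y,\mm(\Theta))=\CT(\chi(y)\Theta)\qquad(y\in\HH).
\end{equation}
Write $y\approx y'$ if $\CT(cy)=\CT(cy')$ for every Laurent polynomial $c$ in $t_1,\dots,t_4,f$.

Applying $\Gamma$ to \eqref{laurent} shows that $\cA$ lies in the ring of Laurent polynomials over $R$ in the three $Z_r$ of any triangle. These three elements and $f$ commute up to powers of $v$, according to a nondegenerate form.

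\begin{lem}\label{trace}
If $y\ne1$ is a Laurent monomial in the $Z_r$ of one triangle, then $y\approx0$. Also $\xi_r^j\approx0$ for $j\ne0$.
\end{lem}

\begin{proof}
By nondegeneracy, conjugation by $f$ or by one of the $Z_r$ multiplies $t^\lambda f^ky$ by a nontrivial power of $v$. Since $\CT$ is a trace, $\CT(t^\lambda f^ky)=0$.

Now take an adapted triangle in which $m$ has the highest degree in \eqref{loop}. Expanding $W_r^{-1}$ as a geometric series writes $\xi_r^j$ as a convergent sum of Laurent monomials, with coefficients in $R$ and with no negative power of $Z_r$. Discarding the positive powers of $Z_r$ sends $W_r$ to $m+\phi_rm^{-1}$. So it sends $\xi_r^j$ to $m^{-j}$. Hence the monomial $1$ does not occur.
\end{proof}

To show that other products have no constant term, we use a family of degree functions. Fix an isomorphism $r\mapsto\pm\hat r$ of our complex with the usual Farey tessellation, whose vertices are the primitive vectors up to sign. Let $L$ be a real linear form on $\Z^2$ and $c$ a real number, such that $c$ and the coefficients of $L$ are linearly independent over $\Q$. Put $n(r)=|L(\hat r)|+c$. The values of $n$ on any triangle are linearly independent over $\Q$.

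Give $Z_r$ the weight $d_rn(r)$ for $r\in T_0$, and give $R$ the weight $0$. Taking the largest weight of a monomial defines a degree function $\nu$ on the ring \eqref{laurent}, and it extends to $\mathcal F$. By \eqref{exch} and the identity $|a+b|+|a-b|=2\max(|a|,|b|)$, induction over the tree gives $\nu(Z_r)=d_rn(r)$ for all $r$.

In any triangle, distinct Laurent monomials therefore have distinct values of $\nu$. So every monomial in the Laurent expansion of $y\in\cA$ has value at most $\nu(y)$.

Along the neighbours of $r$, the function $n$ is eventually an arithmetic progression with difference $|L(\hat r)|$. So in a far adapted triangle, $m$ is the largest term of \eqref{loop} for both $\nu$ and $\deg$. Consequently $\nu(W_r)=2|L(\hat r)|/d_r$, and all monomials in the geometric series for $W_r^{-1}$ have value at most $-\nu(W_r)$.

For an admissible product $B$, let $\kappa_r(B)=ad_r+2k/d_r$, where $Z_r^a$ and $U_k(W_r,\phi_r)$ are its factors at $r$. Then
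$$\nu(B)=c\,d(B)+L[B],\qquad\text{where}\quad L[B]=\sum_r\kappa_r(B)|L(\hat r)|.$$

\begin{prop}\label{orth}
Let $B,B'$ be admissible products, and let $\Theta$ be the reciprocal of $B$. Then $B'\Theta\approx1$ if $B$ and $B'$ have the same factors, and $B'\Theta\approx0$ otherwise.
\end{prop}

\begin{proof}
We may assume $d(B)=d(B')=d$, since an element with $d\ne0$ is $\approx0$.

Suppose first that $B\ne1$ and that $L[B']<L[B]$ for some real linear form $L$. The condition is open, so we may take $L$ as above. Expand $B'$ and $\Theta$ in the triangle of $B$ for type (I), or in a far adapted triangle for type (II). All monomials of $B'\Theta$ have value at most $\nu(B')-\nu(B)<0$. So $B'\Theta\approx0$ by Lemma~\ref{trace}. In the same way, $B'\xi_r^2\approx0$ if $d=0$ and $L[B']=0\ne L(\hat r)$.

\emph{Let $B'$ be of type (I)}, in the triangle $\{o_1,o_2,o_3\}$. Then $d>0$, so $B\ne1$. Put $L_i=\det(\hat o_i,\cdot)$, and suppose $L_i[B]\le L_i[B']$ for $i=1,2,3$. The sum $\sum_i|L_i(\hat r)|$ equals $2$ on this triangle and exceeds $2$ elsewhere. Also $\sum_r\kappa_r(B)\ge d=\sum_r\kappa_r(B')$. Adding the three inequalities shows that $B$ is a monomial in the $Z_{o_i}$. They then read $d-\kappa_{o_i}(B)\le d-\kappa_{o_i}(B')$, so $B$ and $B'$ have the same factors. In that case $B'\Theta=1$.

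\emph{Let $B'$ be of type (II)} at the vertex $o$, with Chebyshev index $k'$. Take $L=\det(\hat o,\cdot)$, so that $L[B']=0$. We have $L[B]>0$ unless $B=1$ or $B$ is of type (II) at $o$. In these two cases let $k$ be the index of $B$, with $k=0$ if $B=1$. The exponents of $Z_o$ agree, and for $B=1$ the terms of $\Theta$ with $r\ne o$ contribute nothing. Hence, up to a power of $v$ that is $1$ when $k=k'$,
$$B'\Theta\approx U_{k'}(W_o,\phi_o)\,\xi_o^k(1-\phi_o\xi_o^2)=\xi_o^{k-k'}-\phi_o^{k'+1}\xi_o^{k+k'+2}\approx\delta_{k,k'}.$$

\emph{Let $B'=1$.} If $B\ne1$, a generic $L$ has $L[B]>0=L[B']$. If $B=1$, then $\Theta\approx1$ by Lemma~\ref{trace}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
By Proposition~\ref{orth} and its image under $\mu$, we have $B_{w'}\Theta_w\approx\delta_{w,w'}$. Let $\cc$ be the right side of the asserted formula. By \eqref{pair}, $(\bb_N,\cc)=0$ if $\ell(N)>4$.

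Otherwise write $N=M_{w'}\oplus\Pi_{\lambda'}\oplus P_4^{i'}\oplus Q_4^{j'}$ with $\lambda'_4=0$. Then, up to a power of $v$ that is $1$ when $N=M$,
$$(\bb_N,\cc)=\delta_{w,w'}\CT\big(g^{i'-i}f^{j'-j}s_{\lambda'}t^{-\lambda}\Omega_4\big).$$
This vanishes unless $i'-i=j'-j$. In that case the monomial in $f,g$ is $e_4^{i'-i}$, and Weyl's character formula shows that the constant term is $\delta_{i,i'}\delta_{\lambda,\lambda'}$. So $(\bb_N,\cc)=\delta_{M,N}$ for all $N$, and $\cc=\cc_M$.
\end{proof}

\section{Modules of larger Loewy length}

\begin{rmk}
A finite list of factors, as in Corollary~\ref{three}, exists only up to Loewy length $3$. Indeed, $\deg P_1=3$, while every element of $\BB$ that is not a unit has degree at least $3$. So $P_1$ is not a product of two such elements, even up to a unit. Applying $\Gamma$, the same holds for the infinitely many $Z_r$ with $r$ odd. A finite list for some $\ell>4$ would give one for $\ell=4$, on setting the extra variables to zero.
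\end{rmk}

\begin{rmk}
Lemma~\ref{trace} shows that each $B_w$ is $\approx$ to $0$ or to a power of some $\phi_r$. By \eqref{pair}, every product $\tu_{k_1\delta}\cdots\tu_{k_4\delta}$ is therefore an integer combination of canonical basis elements. This fails for five factors.

By (H3), $(\tu_\delta^5,\tu_\delta^5)$ is $(1-v^{-2})^{-10}$ times a sum of powers of $v$, one for each pair $\sigma,\sigma'\in\mathfrak S_5$. The exponent is
$$2\big(I(\sigma,\sigma)+I(\sigma',\sigma')-I(\sigma,\sigma')-I(\sigma',\sigma)-\#\{i\mid\sigma(i)\ne\sigma'(i)\}\big),$$
where $I(\sigma,\sigma')=\#\{i<j\mid\sigma(i)>\sigma'(j)\}$. For $\sigma=15432$ and $\sigma'=32154$ it equals $2(6+4-2-2-5)=2$. So $\tu_\delta^5\notin\cL$. A formula for Loewy length $5$ must account for this, and we leave that case open.
\end{rmk}

\end{document}
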